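\documentclass{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Small latin trades, one-factorizations and rainbow cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a latin square of order $n$. We prove that $L$ can be turned into
another latin square by changing $O((\log n)^2(\log\log n)^3)$ cells. The best
bound known before was $8\sqrt n$, and Cavenagh has conjectured that $O(\log n)$
cells suffice. Our bound holds for one-factorizations of all dense regular graphs.
We also prove the fractional form of the conjecture, with a bound that is best
possible up to a constant factor.
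\end{abstract}

\section{Introduction}\label{s1}

Take two different latin squares $L$ and $L'$ of order $n$, and regard each of
them as a set of triples (row, column, symbol). The sets $T^*=L\setminus L'$ and
$T^\triangle=L'\setminus L$ are disjoint, but they become equal when any one of the
three coordinates is deleted. The pair $(T^*,T^\triangle)$ is a \emph{latin
bitrade}, and $T^*$ is a \emph{trade} in $L$. Its size $|T^*|$ is the number of
cells in which the two squares differ. Denote by $\tau(L)$ the least size of a
trade in $L$. An exchange of two rows shows that $\tau(L)\le 2n$. This paper is
about how large $\tau(L)$ can really be.

The question was first studied for groups. Dr\'apal and Kepka \cite{dk} proved that
the table of $\mathbb Z_p$, $p$ an odd prime, has no trade of size less than
$e\log p+3$; see also \cite{cav}. Small trades in cyclic groups come from
dissections of equilateral triangles, by a construction of Dr\'apal \cite{dra}.
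Dr\'apal, H\"am\"al\"ainen and Kala \cite{dhk} showed how to reverse the construction
by solving the linear equations attached to a spherical bitrade. Szabados \cite{sz}
then used dissections to find a trade of size at most $5\log_2 n$ in $\mathbb Z_n$.
For groups the worst case is therefore logarithmic.

Cavenagh conjectured in his thesis that $\tau(L)=O(\log n)$ for \emph{every} latin
square of order $n$ (see \cite[Conjecture~1.1]{cr}). Dissections depend on the
arithmetic of $\mathbb Z_n$, which a general square lacks, and the general bound has
remained exponentially larger than the conjectured one. Cavenagh and Ramadurai
\cite{cr} proved that $\tau(L)\le 8\sqrt n$, and we know of no later improvement.
A recent account can be found in \cite{bc}.

Our main result (Theorem~\ref{main} and Corollary~\ref{latin}) gives
\[
\tau(L)=O\bigl((\log n)^2(\log\log n)^3\bigr)
\]
for every $L$. It applies equally to latin rectangles with a linear number of rows
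and to one-factorizations of complete graphs. The conjecture itself remains open,
by a factor $(\log n)^{1+o(1)}$. Our second result (Theorem~\ref{frac}) proves it in
the relaxed form in which a cell of $L'$ may be shared by several symbols.

Like Cavenagh and Ramadurai, we assemble a trade from pieces of row cycles. In
their construction all pieces run between two fixed symbols. Here nothing is fixed.
We exchange two rows along two paths at once, and this leaves a defect at either end.
The defect involves two columns and two symbols, and it can be passed on to another
pair of rows. The idea of moving a defect through a square is familiar from the
Markov chain of Jacobson and Matthews \cite{jm}. What matters here is that our pieces
can be traversed in both directions. They are thus organized by an \emph{undirected}
graph, in which a large average degree forces short cycles. This graph is built in
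Section~\ref{s3}.

A cycle is certain to give a trade when it uses no row twice. This leads to the
rainbow cycle problem of Keevash, Mubayi, Sudakov and Verstra\"ete \cite{kmsv}, for
which Janzer \cite{jan} gave the first polylogarithmic bound. Alon, Buci\'c, Sauermann,
Zakharov and Zamir \cite{abszz} proved that average degree $C\log N\log\log N$ forces a
rainbow cycle in a properly edge-coloured graph on $N$ vertices, and Lin \cite{lin}
has found a short proof. We need a version in which every \emph{vertex} carries
several colours and the length of the cycle is bounded. It is proved in full in
Section~\ref{s4}. The fractional result is independent of the rest and appears in
Section~\ref{s5}.

\section{Concepts and definitions}\label{s2}

Logarithms are natural unless a base is shown. Graphs are simple, except in
Section~\ref{s5}.

Let $\Gamma$ be a $d$-regular graph. A \emph{one-factorization} of $\Gamma$ is a
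colouring of its edges by $0,\dots,d-1$ in which every colour occurs exactly once at
every vertex. A \emph{trade} in a one-factorization is the set of edges on which it
differs from some other one-factorization of $\Gamma$.

A latin square $L$ of order $n$ is the same thing as a one-factorization of $K_{n,n}$.
The vertices are the columns and the symbols, and the edge $cs$ has colour $r$ when
$(r,c,s)\in L$. The two meanings of the word trade then agree. In the same way a
latin rectangle with $d$ rows is a one-factorization of a $d$-regular bipartite graph.

\begin{thm}\label{main}
For every $\delta>0$ there exist $C$ and $\nu_0$ with the following property. Let
$\Gamma$ be a $d$-regular graph with $\nu\ge\nu_0$ vertices, where $d\ge\delta\nu$, and
let $F$ be a set of at most $\nu^2/(\log\nu\,(\log\log\nu)^3)$ edges. Then every
one-factorization of $\Gamma$ has a trade that avoids $F$ and has at most
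$C(\log\nu)^2(\log\log\nu)^3$ edges.
\end{thm}

\begin{cor}\label{latin}
Every latin square of large order $n$ contains a trade of size
$O((\log n)^2(\log\log n)^3)$. In fact it contains at least $n^2/(\log n)^{3+o(1)}$
pairwise disjoint such trades.
\end{cor}
\begin{pf}
Apply Theorem~\ref{main} repeatedly to $K_{n,n}$, with $\delta=1/2$ and with $F$ equal
to the union of the trades already found.
\end{pf}

Fix a one-factorization of $\Gamma$. A \emph{quadrangle} is a cycle of length four in
$\Gamma$. A \emph{port} is a quadrangle together with one of its two pairs of opposite
edges. By the edges and colours of a port we mean those of the chosen pair. The two
ports of a quadrangle are \emph{mates} of each other.

Let $r$ and $r'$ be different colours. A \emph{link} with colours $r$ and $r'$ consists
of two edge-disjoint paths
\[
a_0a_1\dots a_{2k+1}\quad\text{and}\quad b_0b_1\dots b_{2l+1},\qquad k,l\ge1,
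\]
such that
\begin{enumerate}
\item[(i)] the first path is coloured $r,r',\dots,r',r$ and the second is coloured
$r',r,\dots,r,r'$; and
\item[(ii)] $a_0b_{2l}$, $a_1b_{2l+1}$, $a_{2k}b_0$ and $a_{2k+1}b_1$ are edges of
$\Gamma$, and they complete the quadrangles $a_0a_1b_{2l+1}b_{2l}$ and
$a_{2k}a_{2k+1}b_1b_0$.
\end{enumerate}
The \emph{edges} of the link are the edges of the two paths. Its \emph{ends} are the
port $\{a_0a_1,\,b_{2l}b_{2l+1}\}$ of the first quadrangle and the port
$\{a_{2k}a_{2k+1},\,b_0b_1\}$ of the second. The edges of the link that do not belong to
an end are \emph{inner}.

\begin{lem}\label{ring}
Let $R_1,\dots,R_h$, $h\ge2$, be links whose pairs of colours are pairwise disjoint.
Suppose that $R_t$ has ends $p_t$ and $p_t'$, and that $p'_t$ is the mate of $p_{t+1}$
for every $t$, the indices being taken modulo $h$. Then the edges of $R_1,\dots,R_h$ form
a trade.
\end{lem}
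\begin{pf}
The links have no edge in common because they have no colour in common. Consider one
of them, in the notation above. Erase the colours of the four edges in its ends, and
exchange $r$ with $r'$ on its inner edges. Colour $r$ is thereby lost at $a_0$,
$a_{2k+1}$, $b_1$ and $b_{2l}$, and colour $r'$ is lost at $a_1$, $a_{2k}$, $b_0$ and
$b_{2l+1}$. There is no other change in the number of times a colour occurs at a vertex.
All eight losses are made good by assigning
\[
r\ \text{ to } a_0b_{2l}\text{ and }a_{2k+1}b_1,\qquad
r'\ \text{ to } a_1b_{2l+1}\text{ and }a_{2k}b_0 .
\]
These four edges form the mates of the two ends.

Now do this for all links at once. The edges of $p'_t$ receive their new colours from
$R_{t+1}$, and the edges of $p_t$ from $R_{t-1}$. Hence every edge of every link receives
exactly one new colour, and this differs from its old colour. Every colour still occurs
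exactly once at every vertex.
\end{pf}

For an example take the table of $\mathbb Z_5$, with columns $c_i$ and symbols $s_i$. The
paths $c_0s_0c_3s_3$ and $s_1c_4s_4c_2$ form a link with colours $0$ and $2$, and the paths
$s_0c_2s_1c_3$ and $c_4s_3c_0s_4$ form a link with colours $3$ and $4$. Lemma~\ref{ring}
turns them into the following bitrade.
\[
T^*=\begin{array}{|c||c|c|c|c|}
\hline &c_0&c_2&c_3&c_4\\ \hline\hline
0&s_0&&s_3&s_4\\ \hline
2&&s_4&s_0&s_1\\ \hline
3&s_3&s_0&s_1&\\ \hline
4&s_4&s_1&&s_3\\ \hline
\end{array}
\qquad
T^\triangle=\begin{array}{|c||c|c|c|c|}
\hline &c_0&c_2&c_3&c_4\\ \hline\hline
0&s_4&&s_0&s_3\\ \hline
2&&s_0&s_1&s_4\\ \hline
3&s_0&s_1&s_3&\\ \hline
4&s_3&s_4&&s_1\\ \hline
\end{array}
\]

The links for Theorem~\ref{main} will be supplied by a cycle in an auxiliary graph. A
\emph{labelling} of a graph gives each vertex $v$ a finite set $\lambda(v)$ of labels. It
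is \emph{strong} if any two different vertices at distance at most two have disjoint sets
of labels. A path or a cycle is \emph{rainbow} if its vertices have pairwise disjoint sets
of labels. The next statement will be proved in Section~\ref{s4}.

\begin{prop}\label{rainbow}
Let $N\ge16$, and let $G=(V,E)$ be a graph with $1\le|V|\le N$ in which all degrees are at
most an integer $\Delta$. Suppose that $G$ is strongly labelled by sets of size two and that
\[
|E|\ge 2\cdot10^7\,|V|\log N\log\log N .
\]
Then $G$ has a rainbow cycle of length at most $4\Delta$.
\end{prop}

\section{Rainbow cycles yield small trades}\label{s3}

Let $\delta$, $\Gamma$ and $F$ be as in Theorem~\ref{main}, and fix a one-factorization of
$\Gamma$. Throughout the section $\nu$ is large in terms of $\delta$, and implied constants
may depend on $\delta$. Put
\[
K=\lceil10^{10}\delta^{-2}\log\nu\log\log\nu\rceil,\qquad
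\sigma=\lceil128\log K\rceil,\qquad M=\sigma K .
\]
Then $M=O(\log\nu\,(\log\log\nu)^2)$, and
\begin{equation}\label{par}
M|F|=o(\nu^2),\qquad \sigma\ge64(1+\log(2M)).
\end{equation}
It suffices to find a trade that avoids $F$ and has at most $64KM$ edges.

The edges of any two colours form disjoint even cycles, and each of these cycles is a
trade. We may therefore assume that every such cycle with fewer than $2M$ edges meets $F$.
For each pair of colours cut the cycles into \emph{arcs}, that is, into runs of consecutive
edges. A cycle with fewer than $2M$ edges is made into a single arc. Every other cycle is
cut into one or more arcs of even lengths that are at least $2M$ and less than $4M$. Give
each arc a fixed direction. Call an arc \emph{clean} if it avoids $F$. A clean arc has at
least $2M$ edges, and so a pair of colours has at most $\nu/(2M)$ clean arcs.

Call a port \emph{regular} if its edges have two different colours and lie in two different
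clean arcs of that pair of colours. Call a quadrangle regular if both its ports are. A
regular quadrangle has four different colours.

\begin{lem}\label{count}
There are at least $d^4/9$ regular quadrangles.
\end{lem}
\begin{pf}
The adjacency matrix of $\Gamma$ is symmetric and has eigenvalue $d$. Hence there are at
least $d^4$ closed walks of length four. At most $2\nu d^2$ of them repeat a vertex, and so
there are at least $(d^4-2\nu d^2)/8$ quadrangles.

Two edges are opposite in at most two quadrangles, and each colour has $\nu/2$ edges. Thus
at most $d\nu^2$ ports have only one colour. Of the other ports, at most $2d^2\nu M$ have both
edges in the same arc. At most $d|F|$ arcs are not clean, and each of them spoils at most
$4M\cdot(\nu/2)\cdot2$ ports. By (\ref{par}) all these exceptions amount to $o(\nu^4)$, while
$d\ge\delta\nu$.
\end{pf}

A \emph{box} consists of colours $r<r'$ and of two different clean arcs $I$ and $J$ of these
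colours, where $I$ has its fixed direction and $J$ may have either direction. There are at
most $d^2\nu^2/(4M^2)$ boxes. In a given box let $e_1,e_2,\dots$ be the edges of colour $r$ in
their order along $I$, and let $f_1,f_2,\dots$ be the edges of colour $r'$ in their order
along $J$. All indices are less than $2M$, and each of these edges has a tail and a head. A
regular port with edges $e_i$ and $f_j$ \emph{lies in the box at position} $(i,j)$ if its mate
joins the two tails and joins the two heads. Since $J$ may be reversed, every regular port
lies in exactly one box. Each position of a box holds at most one port.

Let $\theta$ be a real number in $[\sigma,2\sigma]$. A \emph{chain} is given by a box and an
integer $b$ with $1\le b\le6\sigma M$. It contains those ports of the box whose positions satisfy
\[
j+\lfloor\theta i\rfloor=b .
\]
Every regular port belongs to exactly one chain.

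\begin{lem}\label{chain}
There are at most $3d^2\nu^2/(2K)$ chains, and each contains at most $2K$ ports. Any two
different ports of a chain are the ends of a link that has the colours of the box, avoids $F$
and has fewer than $8M$ edges.
\end{lem}
\begin{pf}
The first bound is the bound for boxes multiplied by $6\sigma M$. Let $(i,j)$ and $(i',j')$ be
the positions of two ports of a chain. Then $i\ne i'$, say $i<i'$, and
\[
j-j'=\lfloor\theta i'\rfloor-\lfloor\theta i\rfloor\ge\sigma .
\]
So there are at most $2M/\sigma=2K$ ports. The link consists of the part of $I$ from $e_i$ to
$e_{i'}$ and the part of $J$ from $f_{j'}$ to $f_j$.
\end{pf}

Say that a regular port $p$ \emph{clashes} if its chain contains another port $p'$ such that the
mates of $p$ and $p'$ have a colour in common. The slope $\theta$ has been left free in order to
make this rare.

\begin{lem}\label{slope}
For some $\theta$ there are at least $d^4/18$ regular quadrangles in which neither port clashes.
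\end{lem}
\begin{pf}
Choose $\theta$ uniformly from $[\sigma,2\sigma]$. Fix a regular port $p$ at position $(i,j)$, and
an index $i'\ne i$. Suppose that the same box has a port at $(i',j')$ whose mate contains a given
colour. Then the edge of that colour at one of the two vertices of $e_{i'}$ leads to a vertex of
$f_{j'}$. This leaves at most two values of $j'$, because the edges of colour $r'$ are disjoint.
The mate of $p$ has at most two colours, and so at most four positions $(i',j')$ can make $p$ clash.
They do not depend on $\theta$.

If $(i',j')$ is in the chain of $p$, then $|\theta(i'-i)-(j-j')|<1$. This has probability at most
$2/(\sigma|i'-i|)$. By (\ref{par}), the port $p$ clashes with probability at most
\[
\sum_{i'\ne i}\frac{8}{\sigma|i'-i|}\le\frac{16(1+\log(2M))}{\sigma}\le\frac14 .
\]
On average at least half of the regular quadrangles thus have no clashing port. Now use
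Lemma~\ref{count}.
\end{pf}

Fix such a $\theta$, and define a graph $G=(V,E)$ whose vertices are the chains. Each quadrangle of
Lemma~\ref{slope} gives an edge, which joins the chains of its two ports. Label a chain by the two
colours of its box. Adjacent chains have disjoint labels because a regular quadrangle has four
colours. Two different edges at a chain lead to chains with disjoint labels because their ports do
not clash. Hence $G$ has no loops or parallel edges, and the labelling is strong.

By Lemma~\ref{chain} all degrees are at most $2K$, there are at most $N=\nu^4$ vertices, and
\[
\frac{|E|}{|V|}\ge\frac{d^4}{18}\cdot\frac{2K}{3d^2\nu^2}\ge\frac{\delta^2K}{27}
\ge2\cdot10^7\log N\log\log N .
\]
Proposition~\ref{rainbow} gives a rainbow cycle of length at most $8K$. At each vertex of this cycle
the two incident edges determine two ports of the chain, and Lemma~\ref{chain} joins them by a link.
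These links satisfy the assumptions of Lemma~\ref{ring}. They form a trade that avoids $F$ and has at
most $8K\cdot8M$ edges. Theorem~\ref{main} is thus reduced to Proposition~\ref{rainbow}.

\section{Labelled graphs}\label{s4}

In this section we prove Proposition~\ref{rainbow}. As in \cite{abszz}, we pass to an expanding
subgraph and show that most of it can be reached by rainbow paths with labels from a random set. As
in \cite{lin}, we do so by differentiating the expected logarithm of the size of a reachable set.
With labels on vertices there is an extra difficulty. All edges that leave a vertex depend on the
same labels, and so the edges leaving the reachable set cannot be charged to labels directly. We
apply the expansion to a function $y_A$ instead, and charge its change along an edge to the influence
that the labels of either vertex have at the other vertex.

Put $\kappa=10^7\log\log N$. Note that $\log\log N\ge1$.

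\begin{lem}\label{expander}
There is a subgraph $H$ of $G$, with vertex set $W$ of size $m\ge2$, and a strong labelling of $H$ by
sets of size three, such that
\begin{enumerate}
\item[(i)] every rainbow cycle of $H$ is rainbow in $G$ and has length at most $4\Delta$; and
\item[(ii)] for every nonempty $U\subseteq W$, at least $\kappa|U|\log(m/|U|)$ edges of $H$ join $U$ to
$W\setminus U$.
\end{enumerate}
\end{lem}
\begin{pf}
Give every vertex a third label, chosen independently and uniformly from $4\Delta$ new labels. This
ensures (i). Delete an edge if its two vertices have the same new label, or if one of them has the
same new label as a further neighbour of the other. An edge is deleted with probability less than
$2\Delta/(4\Delta)$. For some choice we thus obtain a strongly labelled graph with at least
$\kappa|V|\log|V|$ edges.

In this graph let $W$ be a minimal set of size $m\ge2$ that spans at least $\kappa m\log m$ edges, and
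let $H$ be induced by $W$. A nonempty proper subset of size $z$ spans at most $\kappa z\log z$ edges.
The number of edges of $H$ that leave it is therefore at least
\[
\kappa\bigl(m\log m-z\log z-(m-z)\log(m-z)\bigr)\ge\kappa z\log(m/z).
\]
\end{pf}

From now on we work in $H$, and $\lambda$ denotes its labelling. A cycle of length four in a strongly
labelled graph is rainbow, and so we may assume that there is none.

Fix a vertex $x$ and put $\Lambda=\lambda(x)$. Let $D$ be the set of vertices that are adjacent to $x$
or have a label in $\Lambda$. By (ii), every degree is at least $\kappa\log m>100$. The vertices with a
given label have disjoint neighbourhoods, and the neighbourhoods of two neighbours of $x$ meet only in
$x$. Hence
\begin{equation}\label{D}
|D|\le 3m/100+m/99<m/3 .
\end{equation}
Until the last paragraph of this section we erase the labels of $x$, so that $\lambda(x)=\emptyset$.

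For a set $A$ of labels let $U(A)$ be the set of all $v$ for which there is a rainbow path from $x$ to
$v$ whose interior vertices have all their labels in $A$. Put
\[
S(A)=\{v\in U(A):\ \lambda(v)\subseteq A\}.
\]
Both sets contain $x$ and grow with $A$. The interior of a rainbow path to $v$ uses no label of $v$, and
so
\begin{equation}\label{own}
v\in U(A)\iff v\in S(A\cup\lambda(v)).
\end{equation}
Furthermore, for adjacent vertices $u$ and $v$,
\begin{equation}\label{step}
v\in S(A\setminus\lambda(u))\ \Longrightarrow\ u\in U(A).
\end{equation}
Indeed, either $u=x$, or the path to $v$ avoids $u$ and its labels and can be extended to $u$.

Call $A$ \emph{small} if $|U(A)|\le2m/3$. Subsets of small sets are small. If $A$ is small, let $\mu_A$
be the uniform probability distribution on $S(A)$, regarded as a function on $W$, and put
$\Phi(A)=\log(m/|S(A)|)$. In this case $\Phi(A)\ge\log(3/2)>1/3$. If $A$ is not small, put $\mu_A=0$ and
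$\Phi(A)=0$. Finally define
\[
y_A(v)=\mu_{A\cup\lambda(v)}(v),\qquad
Y(A)=\sum_{uv\in E(H)}|y_A(u)-y_A(v)| .
\]

\begin{lem}\label{lower}
$Y(A)\ge\kappa\Phi(A)/2$ for every set $A$ of labels.
\end{lem}
\begin{pf}
We may assume that $A$ is small. Put $z_0=|S(A)|$. The function $y_A$ equals $1/z_0$ on $S(A)$, and it
vanishes outside $U(A)$ by (\ref{own}). For $0<t<1/z_0$ the set $U_t=\{v:\ y_A(v)>t\}$ thus has size
between $z_0$ and $2m/3$.

The function $g(z)=z\log(m/z)$ is concave, its maximum is $m/e$, and $g(2m/3)>m/(2e)$. Hence
$g(|U_t|)\ge g(z_0)/2$. By Lemma~\ref{expander}, at least $\kappa z_0\Phi(A)/2$ edges leave $U_t$. The
integral over $t>0$ of the number of edges that leave $U_t$ is exactly $Y(A)$.
\end{pf}

Now let $A$ contain each label independently with probability $p$, and put $f(p)=\E\,\Phi(A)$. This is a
polynomial in $p$. Write $A+c$ for $A\cup\{c\}$ and $A-c$ for $A\setminus\{c\}$. For a vertex $v$ and a
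label $c$ put
\[
I(v,c)=\E\,|\mu_{A+c}(v)-\mu_{A-c}(v)| .
\]

\begin{lem}\label{russo}
$\sum_{v,c}I(v,c)\le-3f'(p)$.
\end{lem}
\begin{pf}
If $B\subseteq B'$, then
\[
\sum_v|\mu_{B'}(v)-\mu_B(v)|\le3\bigl(\Phi(B)-\Phi(B')\bigr).
\]
Indeed, when both sets are small the left side is $2(1-\rho)\le2\log(1/\rho)$, where
$\rho=|S(B)|/|S(B')|$. When only $B$ is small it is $1<3\Phi(B)$, and when neither is small it is $0$.
Apply this to $A-c$ and $A+c$. Differentiating the expectation one label at a time gives the
Margulis--Russo formula
\[
f'(p)=\sum_c\E\bigl(\Phi(A+c)-\Phi(A-c)\bigr),
\]
and the lemma follows.
\end{pf}

\begin{lem}\label{upper}
If $1/4\le p\le1/3$, then $\E\,Y(A)\le3\cdot4^6\sum_{v,c}I(v,c)$.
\end{lem}
\begin{pf}
Fix an ordered pair $(v,u)$ of adjacent vertices. Their labels are disjoint. Put
\[
A_v=A\cup\lambda(v),\quad A_u=A\cup\lambda(u),\quad A^+=A_v\cup\lambda(u),\quad
A^-=A_v\setminus\lambda(u).
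\]
We claim that
\[
\min\{\mu_{A^-}(v),\,\mu_{A^+}(v)\}\le\mu_{A^+}(u).
\]
If the left side is positive, then $A^+$ is small and $v\in S(A^-)=S(A^+\setminus\lambda(u))$. By
(\ref{step}) we have $u\in U(A^+)$, and hence $u\in S(A^+)$. So $\mu_{A^+}(u)=\mu_{A^+}(v)$, which proves
the claim. It follows that $y_A(v)-y_A(u)$ is at most
\begin{equation}\label{three}
|\mu_{A_v}(v)-\mu_{A^-}(v)|+|\mu_{A_v}(v)-\mu_{A^+}(v)|+|\mu_{A^+}(u)-\mu_{A_u}(u)| .
\end{equation}

To estimate the first term, go from $A_v$ to $A^-$ by removing the labels of $\lambda(u)$ in a fixed
order. The step that removes $c$ changes the value at $v$ by at most $|\mu_{B+c}(v)-\mu_{B-c}(v)|$. Here
$B$ arises from $A$ by prescribing, in a fixed way, whether each of at most six labels is present. Thus
$B$ is distributed as $A$ conditioned on an event of probability at least $4^{-6}$, and the expected
change is at most $4^6I(v,c)$. The other two terms are treated in the same way, with labels being added.
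The expectation of (\ref{three}) is therefore at most
\[
4^6\Bigl(2\sum_{c\in\lambda(u)}I(v,c)+\sum_{c\in\lambda(v)}I(u,c)\Bigr).
\]
The sum of (\ref{three}) over all ordered pairs of adjacent vertices is at least $Y(A)$. As the labelling
is strong, a given label occurs on at most one neighbour of a given vertex. So each $I(v,c)$ is counted
with total coefficient at most $3\cdot4^6$.
\end{pf}

Lemmas~\ref{lower}--\ref{upper} give
\[
f'(p)\le-\frac{\kappa}{18\cdot4^6}\,f(p)\qquad\text{for }1/4\le p\le1/3 .
\]
We have $f(1/4)\le\log N$ and $12\cdot18\cdot4^6<10^6$. Hence
\[
f(1/3)\le e^{-\kappa/10^6}\log N=(\log N)^{-9}\le e^{-9}.
\]
For $p=1/3$ the set $A$ is thus small with probability at most $3e^{-9}$.

Distribute the labels independently and uniformly among three sets $A_1$, $A_2$ and $A_3$. The event
$\Lambda\subseteq A_3$ has probability $1/27>6e^{-9}$. So we can choose the three sets in such a way that
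$\Lambda\subseteq A_3$ and neither $A_1$ nor $A_2$ is small. Then $|U(A_1)\cap U(A_2)|>m/3$, and by
(\ref{D}) this intersection contains a vertex $v\notin D$. Take the two corresponding paths from $x$ to
$v$. Both have length at least two. Their interior vertices have labels in $A_1$ and in $A_2$,
respectively, and so the paths form a cycle. No interior vertex shares a label with $v$. No label from
$\Lambda$ occurs at $v$ or at an interior vertex, and hence the cycle stays rainbow when $x$ gets its
labels back. By Lemma~\ref{expander}(i) this proves Proposition~\ref{rainbow}, and with it
Theorem~\ref{main}.

\section{Fractional trades}\label{s5}

The extra logarithm in Theorem~\ref{main} is spent on keeping the links disjoint. We now show that it
disappears when a triple may be used more than once.

A \emph{fractional latin square} is a nonnegative function $X$ on all $n^3$ triples such that the sum of
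$X$ is $1$ whenever two coordinates are fixed and the third varies. Identify a latin square $L$ with its
indicator function. Let $\tau_f(L)$ be the least number of triples $t\in L$ with $X(t)<1$, over all
fractional latin squares $X\ne L$. This is again the number of cells whose content changes, and
$\tau_f(L)\le\tau(L)$.

The lower bound below comes from the equations $r+c=s$ of a trade, which are the equations studied in
\cite{dhk}. Bounding $p$ by a determinant is the method of \cite{dk,cav}.

\begin{thm}\label{frac}
Every latin square $L$ of order $n\ge2$ satisfies $\tau_f(L)<16\log_2n$. If $L$ is the table of
$\mathbb Z_p$, $p$ a prime, then $\tau_f(L)\ge2\log_3p$.
\end{thm}
\begin{pf}
Define a multigraph $P$ whose vertices are the unordered pairs $\{a,b\}$ of different triples of $L$.
Suppose that $\{i,j,k\}=\{1,2,3\}$, $a_j\ne b_j$ and $a_k\ne b_k$. Then an edge of \emph{type} $i$ joins
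$\{a,b\}$ to the pair of those triples of $L$ whose $j$th and $k$th coordinates are $(a_j,b_k)$ and
$(b_j,a_k)$. This rule is symmetric and creates no loops. If $a$ and $b$ differ in all coordinates, then
$\{a,b\}$ has one edge of each type. Otherwise they agree in exactly one coordinate $i$, and $\{a,b\}$ is
a leaf whose edge has type $i$.

There are at least three leaves. Identify all of them. We get a multigraph with fewer than $n^4/2$
vertices and with all degrees at least three. Let $g$ be its girth. If $g\ge3$, then a ball of radius
$q=\lfloor(g-1)/2\rfloor$ has at least $3\cdot2^q-2\ge2^{g/2}$ vertices. Thus in every case
$g<8\log_2n-2$. It follows that $P$ has a subgraph $Q$ with fewer than $8\log_2n$ vertices that is either
a cycle or a path between two different leaves.

For each vertex $v=\{a,b\}$ of $Q$ define a pair $v'$ by exchanging one coordinate of $a$ with the same
coordinate of $b$. If $Q$ has edges of types $j$ and $k$ at $v$, exchange the remaining coordinate. If $v$
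is a leaf, exchange either of the two coordinates in which $a$ and $b$ differ. Neither triple of $v'$
belongs to $L$. Let $\pi_i$ delete the $i$th coordinate. Then $\pi_i(v')=\pi_i(w)$ if $Q$ has an edge $vw$
of type $i$, and $\pi_i(v')=\pi_i(v)$ if it has no edge of type $i$ at $v$. Consequently the function
\[
Z=\sum_{v\in V(Q)}(\mathbf 1_{v'}-\mathbf 1_v)
\]
has sum zero whenever two coordinates are fixed. It is nonzero, and it is negative only at the triples
of $L$ that occur in $Q$. For small $\varepsilon>0$ we obtain a fractional latin square
$L+\varepsilon Z$, and this proves the upper bound.

Now let $L$ be the table of $\mathbb Z_p$ and let $X\ne L$ be a fractional latin square. Put
$T^*=\{t\in L:\ X(t)<1\}$, and choose $u\notin L$ with $X(u)>0$. Take an unknown for each row, column and
symbol, and associate with a triple $t=(r,c,s)$ the linear form $\ell_t=x_r+y_c-z_s$. Each term of
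$\ell_t^2$ depends on at most two coordinates of $t$, and so
\[
\sum_{t\notin L}X(t)\,\ell_t^2=\sum_{t\in T^*}(1-X(t))\,\ell_t^2 .
\]
Hence $\ell_u$ vanishes at every real point at which all $\ell_t$, $t\in T^*$, vanish. It is therefore a
linear combination of these forms. Choose a maximal independent set among them, and let $\beta\ne0$ be a
maximal minor of its matrix. Hadamard's inequality gives $|\beta|\le3^{|T^*|/2}$, and by Cramer's rule
$\beta\ell_u$ is an integer combination of the chosen forms. Substitute $x_r=r$, $y_c=c$ and $z_s=s$ modulo
$p$. The forms of $T^*$ vanish and $\ell_u$ does not. So $p$ divides $\beta$, and $|T^*|\ge2\log_3p$.
\end{pf}

If the vertices of $Q$ are pairwise disjoint, then we can take $\varepsilon=1$ and obtain an ordinary
trade. This always happens in the table of an abelian group. There the coordinatewise sum $a+b$ is
constant along the edges of $P$, and so one triple determines a vertex of $Q$. We thus recover the
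logarithmic bound of Szabados \cite{sz} without dissections, though with a worse constant.

Two questions are left open. A positive answer to the first would prove Cavenagh's conjecture.

\smallskip
\noindent(1) Does $P$ always contain a cycle, or a path between two leaves, with $O(\log n)$ pairwise
disjoint vertices?

\noindent(2) Can every Steiner triple system of large order $n$ be changed into another one by replacing
$(\log n)^{O(1)}$ triples?

\begin{thebibliography}{99}

\bibitem{abszz} N. Alon, M. Buci\'c, L. Sauermann, D. Zakharov and O. Zamir, Essentially tight bounds for
rainbow cycles in proper edge-colourings, \emph{Proc. Lond. Math. Soc.} 130 (2025), e70044.

\bibitem{bc} R. Bean and N. J. Cavenagh, Defining sets which intersect each Latin trade at least twice,
arXiv:2605.28027.

\bibitem{cav} N. J. Cavenagh, The size of the smallest latin trade in a back circulant latin square,
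\emph{Bull. Inst. Combin. Appl.} 38 (2003), 11--18.

\bibitem{cr} N. J. Cavenagh and R. Ramadurai, On the distances between Latin squares and the smallest
defining set size, \emph{J. Combin. Des.} 25 (2017), 147--158; arXiv:1602.07734.

\bibitem{dra} A. Dr\'apal, On a planar construction of quasigroups, \emph{Czechoslovak Math. J.} 41 (1991),
538--548.

\bibitem{dhk} A. Dr\'apal, C. H\"am\"al\"ainen and V. Kala, Latin bitrades, dissections of equilateral
triangles and abelian groups, \emph{J. Combin. Des.} 18 (2010), 1--24.

\bibitem{dk} A. Dr\'apal and T. Kepka, On a distance of groups and latin squares, \emph{Comment. Math. Univ.
Carolin.} 30 (1989), 621--626.

\bibitem{jm} M. T. Jacobson and P. Matthews, Generating uniformly distributed random Latin squares,
\emph{J. Combin. Des.} 4 (1996), 405--437.

\bibitem{jan} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles,
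\emph{Israel J. Math.} 253 (2023), 813--840.

\bibitem{kmsv} P. Keevash, D. Mubayi, B. Sudakov and J. Verstra\"ete, Rainbow Tur\'an problems,
\emph{Combin. Probab. Comput.} 16 (2007), 109--126.

\bibitem{lin} A. D. Lin, A short proof and generalization of the rainbow cycle theorem and improved bounds
for binary even-query LCCs, arXiv:2611.05034.

\bibitem{sz} M. Szabados, Distances of group tables and Latin squares via equilateral triangle dissections,
\emph{J. Combin. Theory Ser. A} 123 (2014), 1--7.

\end{thebibliography}

\end{document}
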